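\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newcommand{\clo}{\mathrm{S}^1}
\newcommand{\var}{\mathrm{var}}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{On Birkhoff means and conjugates of commuting circle diffeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:} We give a short proof of a theorem of A.~Navas: an Abelian group of circle diffeomorphisms with
absolutely continuous derivatives that acts freely can be deformed, along a path of conjugates, towards a group of rotations
in the $C^{1+bv}$ sense. The proof uses Denjoy's theorem and calculus, and needs neither the Katok-Herman ergodicity theorem
nor the Hahn-Banach theorem. It also shows that conjugating maps built from a single element of infinite order work for the
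whole group, which need not be countable.

\vspace{0.75cm}

\noindent{\Large{\bf Introduction}}

\vspace{0.35cm}

By Denjoy's theorem \cite{denjoy}, a circle diffeomorphism of irrational rotation number whose derivative has bounded variation
is topologically conjugate to a rotation. The conjugacy may be singular, but one can still try to bring the diffeomorphism close
to the rotation by differentiable changes of coordinates. Herman \cite[Chapter VII]{herman} did this for $C^2$ diffeomorphisms,
with convergence in the {\em $C^{1+bv}$ sense}: the conjugates tend to the rotation in $C^1$ topology, and the total variations
of the logarithms of their derivatives tend to zero. Navas treated the $C^1$ problem in \cite{conj}. In \cite{navas}, he extended
Herman's result to commuting diffeomorphisms of class $C^{1+ac}$, that is, with absolutely continuous derivative.
The purpose of this article is to give a simpler proof of the latter theorem.

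\vspace{0.5cm}

\noindent{\bf Main Theorem} (Navas){\bf .} {\em Suppose that an Abelian group $\Gamma$ of $C^{1+ac}$ circle diffeomorphisms acts
freely. Then there is a $C^{1+bv}$-continuous path $(g_t)_{0 \leq t < 1}$ of $C^{1+ac}$ diffeomorphisms, with $g_0 = id$, such that
for every $g \in \Gamma$ one has $\, g_t \, g \, g_t^{-1} \to R_{\rho(g)} \,$ in the $C^{1+bv}$ sense as $t \to 1$.}

\vspace{0.5cm}

In \cite{navas} the group is assumed to be countable. This is unnecessary, because a single element of infinite order
takes care of all the others.

\vspace{0.5cm}

\noindent{\bf Main Proposition.} {\em Let $f$ be a $C^{1+ac}$ circle diffeomorphism of irrational rotation number, and let $h_n$
be the diffeomorphism that fixes $0$ and whose derivative is proportional to $\big[ \prod_{k=0}^{n-1} Df^k \big]^{1/n}$. Then
$\, h_n \, g \, h_n^{-1} \to R_{\rho(g)} \,$ in the $C^{1+bv}$ sense for every $C^{1+ac}$ diffeomorphism $g$ that commutes with $f$.}

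\vspace{0.5cm}

Three comments will help to compare our argument with the existing ones.

\vspace{0.25cm}

\noindent{\bf I.} The proof in \cite{navas} starts from the Katok-Herman theorem, according to which a $C^{1+bv}$ diffeomorphism
of irrational rotation number is ergodic for Lebesgue measure (see \cite[\S 12.7]{KH}). The Hahn-Banach theorem then gives
approximate solutions to a twisted cohomological equation in $L^1$, and these are corrected so as to have zero mean, as in \cite{NT}.
It follows that $\var(\log Df^n)$ grows sublinearly. Finally, one passes from individual elements to the group by averaging a
cocycle over cubes in $\mathbb{Z}^k$, then over the torsion subgroup, and then exhausting $\Gamma$.
Eynard-Bontemps and Navas shortened this last part in \cite[\S 2]{EN2} (see also \cite{EN3}). They still average over cubes,
and they take the sublinear growth from \cite{navas}. We know of no earlier proof that avoids ergodicity.

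\vspace{0.25cm}

\noindent{\bf II.} Our first simplification is to average along one diffeomorphism only. Denote the Birkhoff means of a function
$\phi$ under $f$ by
$$A_n \phi := \frac{1}{n} \sum_{k=0}^{n-1} \phi \circ f^k.$$
If $g$ commutes with $f$, the chain rule gives
$$\log D (h_n \, g \, h_n^{-1}) \circ h_n = A_n (\log Dg).$$
So the problem is to show that these Birkhoff means have small variation. The maps $h_n$ come from \cite{conj,navas}, where they are
used for the cyclic group generated by $f$, and the way we join them into a path is also taken from there.
The identity above is an instance of the familiar fact that central elements act trivially on group cohomology.

\vspace{0.25cm}

\noindent{\bf III.} Our second simplification is a direct proof that the variation of the Birkhoff means of an absolutely continuous
function tends to zero. This statement is a mean ergodic theorem in $L^1$, and it is implicit in \cite[\S 1]{navas}. We obtain it
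by showing that a suitable mean lowers the variation by a fixed proportion, since the positive and negative parts of the derivative
are forced to overlap. The distortion estimate behind this is Denjoy's, and it also underlies the classical proof of ergodicity. Turning an
overlap into a contraction is Doeblin's idea from the theory of Markov chains.

\vspace{0.25cm}

We prove the statement on Birkhoff means in \S \ref{section-key}, and the Main Theorem and Main Proposition in \S \ref{section-main}.
Besides the basic properties of the rotation number, we use only two classical results.

\begin{itemize}
\item {\em Denjoy's theorem} \cite{denjoy}, \cite[\S 12.1]{KH}: if a $C^{1+bv}$ circle diffeomorphism $f$ has irrational rotation number
$\alpha$, then $f = \pi R_{\alpha} \pi^{-1}$ for some circle homeomorphism $\pi$.
\item {\em Dirichlet's theorem:} if $\alpha$ is irrational, there are irreducible fractions $p/q$ with $q$ arbitrarily large such that
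$|\alpha - p/q| < 1/q^2$.
\end{itemize}

Throughout, $\clo = \mathbb{R}/\mathbb{Z}$, diffeomorphisms preserve orientation, and $|J|$ is the length of an arc $J$.
The total variation $\var(\phi)$ is a seminorm that does not change when $\phi$ is precomposed with a homeomorphism. It equals
$\int |D\phi|$ when $\phi$ is absolutely continuous. The $C^{1+bv}$ distance between two diffeomorphisms $g,h$ is their uniform distance plus
$\var (\log Dg - \log Dh)$.


\section{A key lemma on the variation of Birkhoff means}
\label{section-key}

In this section, $f$ is a $C^{1+bv}$ circle diffeomorphism of irrational rotation number $\alpha$, and $V := \var (\log Df)$.

\vspace{0.5cm}

\noindent{\bf Key Lemma.} {\em For every absolutely continuous function $\phi$ on the circle, $\var (A_n \phi)$ tends to $0$ as
$n \to \infty$.}

\vspace{0.5cm}

We first recall the standard control of distortion, with its proof.

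\begin{lem} \label{lem-arcs}
Given $\varepsilon > 0$, there is an integer $q \geq 1$ with the following property. Every $x \in \clo$ lies in a closed arc $J$
whose iterates $J_k := f^k (J)$, $0 \leq k < q$, satisfy:
\begin{itemize}
\item[(i)] $|J_k| \leq \varepsilon$;
\item[(ii)] each point of the circle belongs to $J_k$ for at least one and at most three indices $k$;
\item[(iii)] $e^{-3V} \, |J| \, Df^k (x) \leq |J_k| \leq e^{3V} \, |J| \, Df^k (x)$.
\end{itemize}
\end{lem}

\noindent{\bf Proof.} Write $f = \pi R_{\alpha} \pi^{-1}$. Take $p/q$ as in Dirichlet's theorem, with $q \geq 3$ so large that $\pi$
sends arcs of length $2/q$ to arcs of length at most $\varepsilon$. Let $J := \pi (I)$, where $I$ is a closed arc of length $2/q$
containing $\pi^{-1}(x)$. Then $J_k = \pi (I + k \alpha)$, which gives (i).

For $0 \leq k < q$, the points $kp/q$ run through all multiples of $1/q$ in $\clo$, and the errors $k (\alpha - p/q)$ either all lie in
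$[0,1/q[$ or all lie in $]\!-\!1/q,0]$. Thus the circle splits into $q$ half-open arcs of length $1/q$, each containing exactly one of the points
$k \alpha$. A closed arc of length $2/q$ contains one of these arcs and meets at most three. Since $\pi (y) \in J_k$ if and only if
$k \alpha \in y - I$, we get (ii).

By the chain rule and (ii), for $y \in J$ and $0 \leq k < q$,
$$\big| \log Df^k (y) - \log Df^k (x) \big| \leq \sum_{i=0}^{k-1} \var (\log Df ; J_i) \leq 3V.$$
The mean value theorem then yields (iii). $\hfill\square$

\vspace{0.35cm}

The main step is the following. Its point is that the constant $\delta$ does not depend on $\phi$.

\begin{lem} \label{lem-contraction}
Let $\delta := e^{-6V}/6$. For every $C^1$ function $\phi$ on the circle, there is $q \geq 1$ such that
$$\var (A_q \phi) \leq (1 - \delta) \, \var (\phi).$$
\end{lem}

\noindent{\bf Proof.} We may assume that $\phi$ is nonconstant, and normalize it so that $\var (\phi) = 2$. The positive and negative
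parts $w_+, w_-$ of $D\phi$ are then continuous nonnegative functions of integral $1$. Choose $\varepsilon$ so that both oscillate by
at most $1/6$ on arcs of length at most $\varepsilon$, and let $q$ be given by Lemma \ref{lem-arcs}. All sums below run over $0 \leq k < q$.

Fix $x \in \clo$, and let $J$ be the corresponding arc. By (i) and (ii), we have $\sum |J_k| \leq 3$ and
$$1 \, \leq \, \sum \int_{J_k} w_{\pm} \, \leq \, \sum \Big( w_{\pm} (f^k (x)) + \frac{1}{6} \Big) |J_k|
\, \leq \, \sum w_{\pm} (f^k (x)) \, |J_k| + \frac{1}{2}.$$
Hence $\, \sum w_{\pm} (f^k (x)) \, |J_k| \geq \frac{1}{2} \geq \frac{1}{6} \sum |J_k|$. Applying (iii) to the first and last terms, we obtain
$$\sum w_{\pm} (f^k (x)) \, Df^k (x) \, \geq \, \delta \sum Df^k (x).$$
As $x$ was arbitrary, the two functions
$$W_{\pm} := \frac{1}{q} \sum \, (w_{\pm} \circ f^k - \delta) \cdot Df^k$$
are nonnegative. By change of variable, each has integral $1 - \delta$. Since $D (A_q \phi) = W_+ - W_-$, it follows that
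$\var (A_q \phi) \leq 2 (1 - \delta)$. $\hfill\square$

\vspace{0.5cm}

\noindent{\bf Proof of the Key Lemma.} For absolutely continuous $\phi$, let
$$N (\phi) := \limsup_{n \to \infty} \var (A_n \phi).$$
This is a seminorm, and $N \leq \var$. It vanishes on functions of the form $\psi \circ f - \psi$, because
$A_n (\psi \circ f - \psi) = (\psi \circ f^n - \psi)/n$. Therefore, $N (A_q \phi) = N (\phi)$ for every $q \geq 1$.
If $\phi$ is $C^1$, Lemma \ref{lem-contraction} then gives
\begin{equation}\label{contraction}
N (\phi) \leq (1 - \delta) \, \var (\phi).
\end{equation}
Both sides are continuous for the seminorm $\var$. Moreover, for this seminorm, every absolutely continuous function is a limit of $C^1$
functions (approximate its derivative in $L^1$ by continuous functions of zero mean). So (\ref{contraction}) holds for every absolutely
continuous function. Applying it to $A_n \phi$, we get
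$$N (\phi) = N (A_n \phi) \leq (1 - \delta) \, \var (A_n \phi).$$
Letting $n \to \infty$ gives $N (\phi) \leq (1 - \delta) N (\phi)$. As $N(\phi)$ is finite, it is zero. $\hfill\square$

\vspace{0.25cm}

\begin{rem}
The Katok-Herman theorem comes out as a consequence. Let $E$ be an $f$-invariant Borel set of measure $m$, and choose $\phi$ with
$D\phi = \mathbf{1}_E - m$. By change of variable,
$$m (1-m) = \int_E D\phi = \int_E D (A_n \phi) \leq \var (A_n \phi) \longrightarrow 0.$$
Conversely, a reader who prefers to quote ergodicity may replace this whole section by the duality argument of \cite{navas}, which in our
setting needs no correction of the mean. Namely, let $U \psi := (\psi \circ f) \cdot Df$, an isometry of $L^1$. A bounded function that
annihilates the range of $U - id$ is $f$-invariant, hence a.e.\ constant. By the Hahn-Banach theorem, $D\phi$ lies in the closure
of this range. Thus its means $\frac{1}{n} \sum_{k<n} U^k (D\phi) = D (A_n \phi)$ tend to $0$ in $L^1$.
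\end{rem}


\section{Proof of the Main Theorem}
\label{section-main}

Only the variation needs to be controlled. Indeed, let $G$ be a $C^{1+bv}$ circle diffeomorphism, and let $v := \var (\log DG)$.
Since $DG$ equals $1$ somewhere, $|\log DG| \leq v$ everywhere. Since $G$ and $R_{\rho(G)}$ have lifts that agree at some point,
their uniform distance is at most $\int |DG - 1| \leq e^v - 1$. Consequently, conjugates of a given $g$ tend to $R_{\rho (g)}$ in the $C^{1+bv}$
sense as soon as the variations of the logarithms of their derivatives tend to zero.

To each absolutely continuous function $u$ on the circle, we associate the $C^{1+ac}$ circle diffeomorphism
$$H_u (x) := \frac{\int_0^x e^{u}}{\int_0^1 e^{u}}.$$
Then $H_0 = id$, and $\log DH_u$ differs from $u$ by a constant. For a $C^{1+ac}$ diffeomorphism $g$, the chain rule gives
$\, \log D (H_u \, g \, H_u^{-1}) \circ H_u = \log Dg + u \circ g - u$. Hence
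$$\Delta_g (u) := \var \big( \log D (H_u \, g \, H_u^{-1}) \big) = \var (\log Dg + u \circ g - u),$$
which is a convex function of $u$.

Now let $F$ be a nonempty finite set of $C^{1+ac}$ diffeomorphisms that commute with $g$, and put
$$u_F := \frac{1}{\# F} \sum_{a \in F} \log Da.$$
Expanding $\log D (ag) = \log D (ga)$ in the two possible ways, we get
$$(\log Da) \circ g + \log Dg = \log D(ag) = (\log Dg) \circ a + \log Da.$$
We average over $a \in F$ and subtract $u_F$ to obtain
\begin{equation}\label{identity}
\log Dg + u_F \circ g - u_F \,\, = \,\, u_{Fg} - u_F \,\, = \,\, \frac{1}{\# F} \sum_{a \in F} (\log Dg) \circ a.
\end{equation}

\vspace{0.25cm}

\noindent{\bf Proof of the Main Theorem.} We first find finite sets $F_n \subset \Gamma$, with $F_1 = \{ id \}$, such that the functions
$u_n := u_{F_n}$ satisfy $\Delta_g (u_n) \to 0$ for every $g \in \Gamma$.

Suppose that $\Gamma$ contains an element $f$ of infinite order. Since the action is free, $f$ has no periodic point, so its rotation number is irrational.
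Take $F_n := \{ id, f, \ldots, f^{n-1} \}$. By (\ref{identity}) and the Key Lemma,
\begin{equation}\label{limit}
\Delta_g (u_n) = \var \big( A_n (\log Dg) \big) \longrightarrow 0.
\end{equation}

Otherwise, $\Gamma$ is a torsion group. It is countable, because the rotation number is a homomorphism on the Abelian group $\Gamma$ and, by
freeness, embeds it in $\mathbb{Q}/\mathbb{Z}$. List its elements as $a_1 = id, a_2, \ldots$ (with repetitions if it is finite), and let $F_n$ be the finite group
generated by $a_1, \ldots, a_n$. For each $g \in \Gamma$ and all large $n$, we have $F_n g = F_n$. Then $\Delta_g (u_n) = 0$ by (\ref{identity}).

In both cases, $u_1 = 0$. For $n \leq s \leq n+1$, let $u_s := (n+1-s) \, u_n + (s-n) \, u_{n+1}$, and define
$$g_t := H_{u_s}, \qquad \mbox{where } s = \frac{1}{1-t}.$$
Then $g_0 = id$. The map $s \mapsto u_s$ is continuous for both the uniform norm and the variation, so $t \mapsto g_t$ is $C^{1+bv}$-continuous.
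By convexity, for every $g \in \Gamma$,
$$\var \big( \log D (g_t \, g \, g_t^{-1}) \big) = \Delta_g (u_s) \leq \max \big\{ \Delta_g (u_n), \Delta_g (u_{n+1}) \big\},$$
where $n$ is the integer part of $s$. The right-hand side tends to $0$ as $t \to 1$, which completes the proof. $\hfill\square$

\vspace{0.5cm}

\noindent{\bf Proof of the Main Proposition.} For $F_n = \{ id, f, \ldots, f^{n-1} \}$, we have $h_n = H_{u_n}$. The proof of (\ref{limit})
used only that $f$ has irrational rotation number and that $g$ is $C^{1+ac}$ and commutes with $f$. $\hfill\square$

\vspace{0.25cm}

\begin{rem}
For $\Gamma \sim \mathbb{Z}^k$ with basis $f_1, \ldots, f_k$, the explicit conjugating maps of \cite{navas} correspond to the cubes
$F = \{ f_1^{n_1} \cdots f_k^{n_k} : 0 \leq n_i < n \}$. Our argument covers them too. For such an $F$, the last term in (\ref{identity}) is an
average of functions $(A_n \log Dg) \circ b$ with $b \in \Gamma$, where $A_n$ is taken under $f_1$. Hence
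$\Delta_g (u_F) \leq \var (A_n \log Dg) \to 0$.
\end{rem}

\begin{rem}
Since $A_n (\log Df) = \frac{1}{n} \log Df^n$, the Key Lemma also gives the vanishing of the asymptotic distortion
$\lim_n \frac{1}{n} \var (\log Df^n)$ of a $C^{1+ac}$ diffeomorphism of irrational rotation number. Absolute continuity was essential only
when we extended (\ref{contraction}) beyond $C^1$ functions. It cannot be weakened to bounded variation, as is shown by Theorems 2 and 3 of \cite{navas}.
\end{rem}

\begin{footnotesize}
\begin{thebibliography}{9}

\bibitem{denjoy} {\sc A. Denjoy.} Sur les courbes d\'efinies par les \'equations diff\'erentielles \`a la surface du tore.
{\em J. Math. Pures Appl.} {\bf 11} (1932), 333-375.

\bibitem{EN2} {\sc H. Eynard-Bontemps \& A. Navas.} (Arc-)connectedness for the space of $\mathbb{Z}^d$-actions by $C^2$ diffeomorphisms
on 1-dimensional manifolds. arXiv:2103.06940.

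\bibitem{EN3} {\sc H. Eynard-Bontemps \& A. Navas.} The space of $C^{1+ac}$ actions of $\mathbb{Z}^d$ on a one-dimensional manifold is
path-connected. With an appendix in collaboration with T. Virot. arXiv:2306.17731.

\bibitem{herman} {\sc M. Herman.} Sur la conjugaison diff\'erentiable des diff\'eomorphismes du cercle \`a des rotations.
{\em Publ. Math. de l'IH\'ES} {\bf 49} (1979), 5-233.

\bibitem{KH} {\sc A. Katok \& B. Hasselblatt.} {\em Introduction to the modern theory of dynamical systems.} Cambridge University Press (1995).

\bibitem{conj} {\sc A. Navas.} Sur les rapprochements par conjugaison en dimension 1 et classe $C^1$.
{\em Compositio Math.} {\bf 150} (2014), 1183-1195.

\bibitem{navas} {\sc A. Navas.} On conjugates and the asymptotic distortion of 1-dimensional $C^{1+bv}$ diffeomorphisms. arXiv:1811.06077.

\bibitem{NT} {\sc A. Navas \& M. Triestino.} On the invariant distributions of $C^2$ circle diffeomorphisms of irrational rotation number.
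arXiv:1207.1481.

\end{thebibliography}
\end{footnotesize}

\end{document}
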